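\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\dv}{div}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Fujita's Conjecture, $p$-ample sheaves, and $F$-purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
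We prove Fujita's freeness conjecture with coefficients in any $p$-ample
coherent sheaf, in characteristic zero and for an arbitrary ample line bundle.
We also settle Keeler's conjecture on $p$-ample sheaves over singular schemes.
It is false, even for vector bundles on a normal quartic surface. On a normal
variety of dimension at least two in characteristic $p$, it holds exactly when
the variety is $F$-pure.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ and let $\LL$ be an
ample line bundle. Fujita conjectured that $\omega_X\otimes\LL^{d+1}$ is
generated by global sections and that $\omega_X\otimes\LL^{d+2}$ is very ample.
In characteristic $0$, Angehrn and Siu proved global generation with a quadratic
exponent \cite{AS}, Han did so with a linear one \cite{Han}, and OpenAI recently
reached the exponent $d+1$ \cite{OAI}. In characteristic $p$ the conjecture is
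false \cite{GZZ}.

When $\LL$ is also globally generated, the conjecture holds over every field, by
work of Smith \cite{Smith} and Keeler \cite{Ke}. Under that hypothesis Keeler
proved more: $\omega_X\otimes\LL^{d+1}\otimes\cP$ is globally generated for
every $p$-ample coherent sheaf $\cP$ \cite[Theorem~4.1]{Ke}. As he points out,
Kodaira vanishing is not available for such $\cP$. Our first theorem removes the
extra hypothesis on $\LL$ in characteristic $0$. By \cite{GZZ}, it cannot be
removed in characteristic $p$.

\begin{theorem}\label{thm:fujita}
Let $X$ be a projective scheme of pure dimension $d$, smooth over a field of
characteristic $0$. Let $\LL$ and $\HH$ be ample line bundles and let $\cP$ be a
$p$-ample coherent sheaf. Then
\[
\omega_X\otimes\LL^d\otimes\HH\otimes\cP
\]
is generated by global sections.
\end{theorem}

The proof first constructs a divisor with a log canonical center at a given
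point. That step is an adaptation of the method of \cite{OAI}, and
Remark~\ref{rem:credit} says what is borrowed. The divisor is then reduced
modulo $p$, and the trace of Frobenius takes the place of Kawamata--Viehweg
vanishing.

Keeler used his theorem to compare three conditions on a sequence $\F_n$ of
coherent sheaves:
\begin{enumerate}
\item[(K1)] for each coherent $\G$, the sheaf $\G\otimes\F_n$ is globally
generated for $n\gg0$;
\item[(K2)] the same holds for each locally free $\G$;
\item[(K3)] for each line bundle $\HH$, the sheaf $\HH\otimes\F_n$ is $p$-ample
for $n\gg0$.
\end{enumerate}
On any projective scheme, (K1) and (K2) are equivalent and imply (K3). Keeler
showed that all three agree when $X$ is smooth \cite[Theorem~1.2]{Ke}. He
conjectured that they agree on every projective scheme, at least for locally
free $\F_n$ \cite[Remark~4.4]{Ke}. It turns out that their agreement
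characterizes a familiar class of singularities.

\begin{theorem}\label{thm:charp}
Let $X$ be a projective scheme over an algebraically closed field of
characteristic $p>0$, with depth at least $2$ at every closed point. Then the
following are equivalent:
\begin{enumerate}
\item\label{c1} $X$ is $F$-pure.
\item\label{c2} There is a line bundle $\cA$ such that $\cA\otimes\cP$ is
globally generated for every $p$-ample coherent sheaf $\cP$.
\item\label{c3} {\rm(K3)} implies {\rm(K1)} for all sequences of coherent
sheaves.
\item\label{c4} {\rm(K3)} implies {\rm(K1)} for all sequences of locally free
sheaves.
\end{enumerate}
The depth hypothesis is needed only to deduce \eqref{c1} from \eqref{c4}.
\end{theorem}

\begin{theorem}\label{thm:char0}
Let $X$ be a normal $\mathbb Q$-Gorenstein projective variety of dimension at
least $2$ over an algebraically closed field of characteristic $0$. Each of the
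conditions \eqref{c2}--\eqref{c4} above holds if and only if $X$ has dense
$F$-pure type at every closed point. In particular, they hold if $X$ is klt and
fail if $X$ is not log canonical.
\end{theorem}

Thus Keeler's conjecture fails, in every characteristic, on the cone in
$\mathbb P^3$ over a smooth plane quartic. Our results concern global generation
only. They do not reach the very ampleness half of Fujita's Conjecture.

\section{Reductions}

In characteristic $p$ we write $F$ for the absolute Frobenius morphism and
$q=p^e$. Since $F$ is affine, the projection formula
$F^e_*\cC\otimes\cP\cong F^e_*(\cC\otimes F^{e*}\cP)$ holds for all coherent
$\cC$ and $\cP$. In characteristic $0$, an \emph{arithmetic thickening} is a
model of the given data over a finitely generated subring of the ground field
$k$. We enlarge and localize this subring freely, and denote closed fibers by a
subscript $s$.

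\begin{definition}[{\cite[Definition~2.2]{Ke}}]
In characteristic $p$, a coherent sheaf $\cP$ is \emph{$p$-ample} if, for each
locally free $\G$, the sheaf $\G\otimes F^{e*}\cP$ is globally generated for
$e\gg0$. In characteristic $0$, it is $p$-ample if some arithmetic thickening
has $\cP_s$ $p$-ample on every closed fiber.
\end{definition}

\begin{definition}
A scheme $X$ of finite type over a perfect field of characteristic $p$ is
\emph{$F$-pure} at $x$ if $\OO_X\to F_*\OO_X$ splits near $x$. In
characteristic $0$, $X$ has \emph{dense $F$-pure type} at a rational point $x$
if, on a thickening, $X_s$ is $F$-pure at $x_s$ for a Zariski dense set of
closed points $s$.
\end{definition}

Global generation and $p$-ampleness are unaffected by extending $k$
\cite[Lemma~2.3 and Erratum]{Ke}. We return to characteristic $0$ by means of
the following pointwise statement.

\begin{lemma}\label{lem:spread}
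Let $X$ be projective over a field of characteristic $0$, let $x$ be a rational
point, and let $\F$ be coherent. If $\F_s$ is generated at $x_s$ by global
sections for a dense set of closed points $s$, then $\F$ is generated at $x$ by
global sections.
\end{lemma}
\begin{proof}
Shrink the base until $H^0(\F)$ commutes with base change and the cokernel of
$H^0(\F)\to x^*\F$ is free. This cokernel vanishes at some closed point, so it
is zero.
\end{proof}

Let $(R,\m)$ be a regular local ring of characteristic $p$ and let
$0\neq\fa\subset\m$. The \emph{$F$-pure threshold} is
\[
\fpt(\fa)=\lim_{e\to\infty}\frac1q\max\{j:\fa^j\not\subset\m^{[q]}\}.
\]
We use the following comparison with log canonical thresholds \cite{HY,MTW}.

\begin{lemma}\label{lem:fpt}
Let $\fa\ne0$ be an ideal vanishing at a smooth rational point $x$ in
characteristic $0$, and let $c<\lct_x(\fa)$. On a suitable thickening,
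$c<\fpt_{x_s}(\fa_s)\le\lct_x(\fa)$ for all closed points $s$.
\end{lemma}

\section{Fujita's Conjecture for $p$-ample sheaves}

Until the proof of Theorem~\ref{thm:fujita}, $X$ is a smooth irreducible
projective variety of dimension $d\geq1$ over an uncountable algebraically
closed field of characteristic $0$. We fix an ample line bundle $\LL$ and a
closed point $x$. The divisor we need is supplied by the next proposition.

\begin{proposition}\label{prop:divisor}
Let $\epsilon,\eta>0$ be rational. There are a section $g\in H^0(\LL^a)$ and a
rational number $c>0$ with $ca<d+\epsilon$, such that $(X,g^c)$ is klt at $x$
and $(X,g^c\m_x^\eta)$ is not log canonical at $x$.
\end{proposition}

\begin{remark}\label{rem:credit}
The following ideas are taken from \cite{OAI}: minimizing an exponential sum
over bases and valuations, varying the valuation along its center, estimating
that variation by the Brunn--Minkowski inequality and a uniform bound on
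restriction maps, and specializing through a flag variety. We make two changes.
We sum over all degrees in an affine coordinate ring, which gives the bound
$d+\epsilon$. We also use the summation formula for multiplier ideals to make
the problem convex, in the spirit of \cite{XZ}.
\end{remark}

Choose $\ell$ with $\LL^\ell$ very ample, and a section $s_0$ of $\LL^\ell$ with
$s_0(x)\neq0$. Put
\[
U=\{s_0\ne0\},\qquad R_a=s_0^{-a}H^0(\LL^{\ell a})\subset\OO(U).
\]
Then $R_a\subset R_{a+1}$ and $R_aR_b\subset R_{a+b}$.

\begin{lemma}\label{lem:restrict}
Let $W\subset X$ be a subvariety of dimension $r\ge1$ which meets $U$. For
$a\ge\ell^r$, the image of $R_a$ in $\OO(W\cap U)$ has dimension at least
$\ell^r(a-\ell^r)^r/r!$.
\end{lemma}
\begin{proof}
In the embedding given by $\LL^\ell$, the degree of $W$ is at least $\ell^r$. A
general linear projection maps $W$ birationally to a hypersurface of the same
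degree in $\mathbb P^{r+1}$. The Hilbert function of that hypersurface at $a$ is
at least $\sum_{i=0}^{\ell^r-1}\binom{a-i+r}{r}$.
\end{proof}

By a \emph{monomial valuation} we mean one defined by nonnegative real weights
at a stratum of a simple normal crossing divisor on a smooth birational model of
$X$. The divisor is required to contain the exceptional locus. We allow the
trivial valuation, whose center is $X$. All centers are closed, and $A(v)$
denotes the log discrepancy.

Let $f=(f_1,\dots,f_N)$ be nonzero elements of $\OO(U)$. For a closed point
$z\in U$ and $\alpha\in\mathbb R^N_{\ge0}$, set
\begin{align*}
P_z(f)&=\{c\in\mathbb R^N_{\ge0}:(X,\textstyle\sum c_i\dv f_i)
\text{ is log canonical at }z\},\\
A_z(\alpha,f)&=\sup\{\langle c,\alpha\rangle:c\in P_z(f)\}\in[0,\infty].
\end{align*}
The polyhedron $P_z(f)$ is stable under decreasing coordinates, and it contains
a neighborhood of $0$ in the orthant.

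\begin{lemma}\label{lem:support}
Consider monomial valuations $v$ whose center contains $z$ and which satisfy
$v(f_i)\ge\alpha_i$ for all $i$. Each has $A(v)\ge A_z(\alpha,f)$. If
$A_z(\alpha,f)$ is finite, then equality holds for one of them. If
$\alpha\neq0$ is rational and $M$ is sufficiently divisible, then
\[
A_z(\alpha,f)=M\lct_z(\fa),\qquad \fa=(f_i^{M/\alpha_i}:\alpha_i>0).
\]
\end{lemma}
\begin{proof}
The inequality follows from the definition of log canonicity. The summation
formula \cite{Tak,JM} says that
\[
\mathcal J(\fa^\lambda)=\sum_{\sum\lambda_i=\lambda}
\mathcal J\Bigl(\prod f_i^{M\lambda_i/\alpha_i}\Bigr).
\]
This sum is trivial at $z$ exactly when one of its terms is, which gives the
last assertion.

For rational $\alpha\ne0$, rescale a divisor computing $\lct_z(\fa)$ and retract
it to a fixed log resolution of $\prod f_i$. Retraction preserves the orders of
the $f_i$, does not increase $A$, and can only enlarge the center. This gives
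the required $v$. For real $\alpha$, approximate from below by rational vectors.
The weights on the fixed resolution stay bounded, so a subsequence converges. In
the limit the center again can only grow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:divisor}]
\emph{Step 1: the minimum problem.}
Choose constants in the following order.
\begin{itemize}
\item $\theta\in(0,1)$ such that $d'=d+1-\theta$ satisfies
$d'/\theta^4<d+\epsilon$.
\item A positive integer $J$ with $J-d-\ell^d\ge\theta J$.
\item $\beta_0>0$ such that $\beta J\ge\theta(e^{\beta J}-1)$ and
$\beta<2\ell(\theta^3-\theta^4)$ whenever $0<\beta\le\beta_0$.
\item $\beta_1\in(0,\beta_0)$ with
$\beta_1^{d'}\sum_{a\geq 0}\dim(R_a/R_{a-1})e^{-\beta_1a}<\beta_0^{d'}$. This is
possible because the sum is $O(\beta_1^{-d})$.
\item An integer $n>J$ with $(d+2)/(\beta_1(n-J))\le1-\theta$.
\end{itemize}

Call a basis $f_1,\dots,f_N$ of $R_n$ \emph{admissible} if each $R_a$, $a\le n$,
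is spanned by an initial segment. Let $a_i$ be the least $a$ with $f_i\in R_a$.
It does not depend on the admissible basis. For $\beta\in[\beta_1,\beta_0]$,
write $\Lambda=\theta^4\ell/\beta$ and
\[
\Psi_z(\beta,\alpha,f)=\Lambda A_z(\alpha,f)
+\log\sum_ie^{-\beta a_i-\alpha_i}+d'\log\beta .
\]
If this is finite, then $\alpha_1=0$, because $f_1$ is constant. So the middle
term is nonnegative. Summation by parts shows that the middle term is a
nondecreasing function of the numbers
\begin{equation}\label{eq:counts}
\#\{i:a_i\le a,\ \alpha_i<\lambda\},\qquad 0\le a\le n,\quad\lambda>0.
\end{equation}

Only finitely many polyhedra $P_x(f)$ occur. Indeed, the variety of admissible
bases has a finite stratification such that the $f_i$ and $\m_x$ have a
simultaneous log resolution over each stratum. For each polyhedron, $\Psi_x$ is
lower semicontinuous in $(\beta,\alpha)$ with compact sublevel sets. Hence
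$\Psi_x$ attains a minimum $\Psi_{\min}$.

\emph{Step 2: properties of a minimizer.}
Let $(\beta,\alpha,f)$ be any minimizer, and let $(\pi_i)$ be the probability
vector proportional to $(e^{-\beta a_i-\alpha_i})$. Since
$\Psi_x(\beta_1,0,f)<d'\log\beta_0$, we have $\beta<\beta_0$. Therefore
$\partial\Psi_x/\partial\beta\ge0$, which gives
\begin{equation}\label{eq:mean}
\sum\pi_ia_i\le d'/\beta .
\end{equation}

The function $A_x(\cdot,f)$ is subadditive and homogeneous. Moving $\alpha$ in a
direction $\gamma\ge0$ therefore shows that
$\Lambda A_x(\gamma,f)\ge\langle\pi,\gamma\rangle$. Hence
$\pi/\Lambda\in P_x(f)$. Rescaling $\alpha$ shows that
$\Lambda A_x(\alpha,f)=\langle\pi,\alpha\rangle$.

Let $v$ attain equality in Lemma~\ref{lem:support}. Then $v(f_i)=\alpha_i$ for
all $i$, since otherwise replacing $\alpha$ by $(v(f_i))$ would lower $\Psi_x$.
Put
\[
D=\sum(\pi_i/\Lambda)\dv(f_is_0^{a_i}).
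\]
This effective real divisor is log canonical at $x$, and $v(D)=A(v)$. By
\eqref{eq:mean}, its class is $tc_1(\LL)$ with $t\le d'/\theta^4<d+\epsilon$.

Suppose the center of $v$ is $\{x\}$. Lower the coefficients $\pi_i/\Lambda$
slightly to rational numbers. The resulting divisor $D'=c\dv g$ is klt at $x$,
and $A(v)-v(D')<\eta v(\m_x)$, as required. So we assume that the center $W$ of
$v$ has dimension $r\ge1$ and derive a contradiction.

\emph{Step 3: initial exponents along the center.}
Let $S$ be the stratum defining $v$. Let $y'\in S$ be a general point and let
$y\in W\cap U$ be its image. Choose $t_1,\dots,t_r\in R_1$ which restrict to
local coordinates on $W$ at $y$. By generic smoothness, their pullbacks and the
equations of the divisors cutting out $S$ are part of a coordinate system at
$y'$.

Order monomials in these coordinates first by $v$-weight, then by degree in the
$t_j$, and then lexicographically. This is a multiplicative well-ordering. Write
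the exponent of the least monomial of a function as $(\gamma,\sigma)$, where
$\gamma\in\mathbb N^r$ is the exponent of $t$. The value of $v$ on the function
is the weight $v(\sigma)$.

Replace $f$ by an admissible basis with distinct initial exponents
$(\gamma_i,\sigma_i)$, and replace $\alpha_i$ by $v(\sigma_i)$. Such a basis is
adapted to the $v$-filtration of every $R_a$, so the numbers \eqref{eq:counts}
do not increase. Thus we still have a minimizer, and \eqref{eq:mean} still
holds. We claim that
\begin{equation}\label{eq:claim}
\sum\pi_i|\gamma_i|>r\Lambda .
\end{equation}

For $a\ge0$, let
\[
\Gamma_\sigma(a)=\{\gamma_i:\sigma_i=\sigma,\ a_i\le a\},\qquad
\rho_\sigma(a)=(r!\,\#\Gamma_\sigma(a))^{1/r}.
\]
A function which is nonzero on $W$ has $\sigma=0$, and its $\gamma$ is the
initial exponent of its restriction to $W$. So Lemma~\ref{lem:restrict} gives
$\rho_0(J-d)\ge\theta\ell J$. Multiplying functions shows that, for $a\le n-J$,
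\[
\Gamma_\sigma(a+J)\supset\Gamma_\sigma(a)+\Gamma_0(J-d)+\{0,1\}^r.
\]
Apply the Brunn--Minkowski inequality to $\Gamma_\sigma(a)+[0,1]^r$ and
$\Gamma_0(J-d)+[0,1]^r$. It gives
$\rho_\sigma(a+J)\ge\rho_\sigma(a)+\theta\ell J$ whenever $\rho_\sigma(a)>0$.
Hence
\[
\rho_\sigma(a+J)^{r+1}-\rho_\sigma(a)^{r+1}
\ge(r+1)\theta\ell J\rho_\sigma(a)^r,\qquad a\le n-J.
\]
For larger $a$ the left side is still nonnegative. Summing over all $a\ge0$ and
all $\sigma$, with weights $w=e^{-\beta a-v(\sigma)}$, we obtain
\begin{equation}\label{eq:bm}
(e^{\beta J}-1)\sum w\rho^{r+1}\ge(r+1)\theta\ell J\sum_{a\le n-J}w\rho^r.
\end{equation}

Give the pairs $(i,a)$ with $a\ge a_i$ the probability proportional to
$e^{-\beta a-\alpha_i}$. The total mass before normalizing is
$\sum w\rho^r/r!$, and the distribution of $i$ is $\pi$. By \eqref{eq:mean}, the
mean of $a$ is at most $(d'+1)/\beta\le(d+2)/\beta_1$. Markov's inequality and
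the choice of $n$ give
\[
\sum_{a\le n-J}w\rho^r\ge\theta\sum w\rho^r.
\]
Among subsets of the orthant with a given volume, a standard simplex minimizes
the integral of the sum of the coordinates. So
\[
\sum_{\gamma\in\Gamma_\sigma(a)}\Bigl(|\gamma|+\frac r2\Bigr)
\ge\frac r{r+1}\cdot\frac{\rho_\sigma(a)^{r+1}}{r!}.
\]
Combining these two inequalities with \eqref{eq:bm}, we find
\[
\sum\pi_i|\gamma_i|\ge\frac{r\theta^2\ell J}{e^{\beta J}-1}-\frac r2
\ge\frac{r\theta^3\ell}\beta-\frac r2>r\Lambda .
\]
This proves \eqref{eq:claim}.

\emph{Step 4: variation and specialization.}
Modify $v$ by giving each $t_j$ a small weight $\tau>0$. The new valuation has
center $y$, log discrepancy $A(v)+\tau r$, and value $\alpha_i+\tau|\gamma_i|$
on $f_i$. By \eqref{eq:claim}, it gives a value of $\Psi_y$ below
$\Psi_{\min}$. So there are a rational vector $\alpha'\neq0$ and a rational
number $b$ such that
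\begin{equation}\label{eq:better}
A_y(\alpha',f)\le b,\qquad
\Lambda b+\log\sum e^{-\beta a_i-\alpha'_i}+d'\log\beta<\Psi_{\min}.
\end{equation}
This holds for all $y$ in a dense open subset of $W$, with $f$ depending on $y$.
Since the field is uncountable, a single pair $(\alpha',b)$ serves for a dense
set of $y$.

Let $\lambda$ run over the positive entries of $\alpha'$. Let $T$ be the
projective scheme of decreasing flags $(V_\lambda)$ in $R_n$ satisfying
\[
\dim V_\lambda=\#\{i:\alpha_i'\ge\lambda\},\qquad
\dim(V_\lambda\cap R_a)\ge\#\{i:\alpha'_i\ge\lambda,\ a_i\le a\}.
\]
To a flag attach the ideal $\fa_V=\sum_\lambda(V_\lambda\OO_U)^{M/\lambda}$. By
semicontinuity of log canonical thresholds \cite[Section~9.5.D]{PAG}, the
condition $M\lct_z(\fa_V)\le b$ defines a closed subset of $U\times T$. Its
image in $U$ is closed.

This image contains our dense set of points $y$. Indeed, let $V_\lambda$ be
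spanned by the $f_i$ with $\alpha'_i\ge\lambda$. Then $\fa_V$ has the same
integral closure as the ideal in Lemma~\ref{lem:support}. So the image contains
$x$ as well.

Take a flag lying over $x$, and an admissible basis $f''$ compatible with it.
Let $\alpha''_i$ be the largest $\lambda$ with $f''_i\in V_\lambda$, or $0$ if
there is none. Then $A_x(\alpha'',f'')\le b$, and the numbers \eqref{eq:counts}
for $\alpha''$ are at most those for $\alpha'$. By \eqref{eq:better},
$\Psi_x(\beta,\alpha'',f'')<\Psi_{\min}$, a contradiction.
\end{proof}

We now pass to characteristic $p$. The divisor will yield a section whose germ
generates the socle of $\OO_{X,x}/\m_x^{[q]}$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fujita}}]
We may assume that $k$ is uncountable and algebraically closed, and that $X$ is
irreducible with $d\ge1$. Fix a closed point $x$ and keep $\ell$ and $s_0$ as
above. Choose local coordinates $t_1,\dots,t_d\in R_1$ at $x$. Choose a rational
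$\epsilon>0$ such that $\HH\otimes\LL^{-2\epsilon}$ is ample, and apply
Proposition~\ref{prop:divisor} with $\eta=\epsilon/\ell$. We may take
$\epsilon<1$, so that $g(x)=0$.

Let $r$ be a common denominator of $c$ and $\eta$, and put
$\fa=g^{rc}\m_x^{r\eta}$. Then $\lct_x(g)>c$ and $\lct_x(\fa)<1/r$. By
Lemmas~\ref{lem:spread} and~\ref{lem:fpt}, we may pass to a closed fiber of a
thickening. There the same smoothness and ampleness hypotheses hold, and
$\fpt_x(g)>c$ and $\fpt_x(\fa)<1/r$.

Let $q$ be large and put $j=\lfloor q/r\rfloor$. Then
\[
g^{rcj}\notin\m_x^{[q]},\qquad g^{rcj}\m_x^{r\eta j}\subset\m_x^{[q]}.
\]
Let $h$ be a monomial in the $t_i$ of largest degree such that
$g^{rcj}h\notin\m_x^{[q]}$. Then $\deg h\le\eta q$, and $g^{rcj}h$ generates the
socle of $\OO_{X,x}/\m_x^{[q]}$. Up to a unit, it is the germ of a section of
$\LL^b$ with $b\le(d+2\epsilon)q$.

Put $\mathcal M=\LL^d\otimes\HH$. The class of $\mathcal M^q\otimes\LL^{-b}$ is
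$q$ times a fixed ample class, plus a nef class. By Fujita's vanishing theorem
and Castelnuovo--Mumford regularity \cite[1.4.35, 1.4.36, 1.8.5]{PAG}, the sheaf
$\omega_X\otimes\mathcal M^q\otimes\LL^{-b}$ is globally generated for $q\gg0$.
So there is a section $\sigma$ of $\omega_X\otimes\mathcal M^q$ which, in a
suitable local frame, satisfies
\[
\sigma\equiv(t_1\cdots t_d)^{q-1}\,dt_1\wedge\dots\wedge dt_d
\pmod{\m_x^{[q]}}.
\]

Tensor the trace map $F^e_*\omega_X\to\omega_X$ with $\mathcal M\otimes\cP$ to
get
\[
F^e_*(\omega_X\otimes\mathcal M^q\otimes F^{e*}\cP)\longrightarrow
\omega_X\otimes\mathcal M\otimes\cP .
\]
The value at $x$ of the trace of a form is the $q$th root of its coefficient of
$(t_1\cdots t_d)^{q-1}$. Let $u_1,\dots,u_m$ be minimal generators of the stalk
$\cP_x$. If a global section $s$ of $F^{e*}\cP$ has germ $\sum f_i\otimes u_i$,
then the image of $\sigma s$ has value $\sum f_i(x)^{1/q}u_i$ at $x$. For
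$e\gg0$ the sheaf $F^{e*}\cP$ is globally generated, so these values span the
fiber at $x$. Nakayama's Lemma finishes the proof.
\end{proof}

\section{Keeler's conjecture on singular schemes}

We begin with the positive half. The next lemma is the argument of
\cite[Theorem~4.1]{Ke}, with the trace map replaced by any map out of a
Frobenius direct image. Schwede used such maps in a similar way, without
$p$-ample coefficients \cite{Sch}.

\begin{lemma}\label{lem:generate}
Let $X$ be projective of dimension $d$ over a perfect field of characteristic
$p$. Let $\LL$ be ample and globally generated, and let $\cA$ be a line bundle.
Suppose that for all $e\gg0$ there are a coherent sheaf $\cC_e$ and a map
$F^e_*\cC_e\to\cA$, surjective at $x$, such that
\[
H^i(\cC_e\otimes\LL^{q(d-i)})=0,\qquad1\le i\le d.
\]
Then $\cA\otimes\LL^d\otimes\cP$ is generated at $x$ by global sections for
every $p$-ample $\cP$.
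\end{lemma}
\begin{proof}
The sheaf $F^e_*\cC_e\otimes\LL^d$ is $0$-regular, hence globally generated. For
$e\gg0$, the sheaf $F^{e*}\cP$ is a quotient of a trivial bundle. Since $F^e_*$
is exact, $F^e_*\cC_e\otimes\LL^d\otimes\cP$ is then a quotient of a sum of
copies of $F^e_*\cC_e\otimes\LL^d$. It maps to $\cA\otimes\LL^d\otimes\cP$,
surjectively at $x$.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $X$ and $\LL$ be as in Lemma~\ref{lem:generate}.
\begin{enumerate}
\item\label{p1} If $X$ is $F$-pure, then there is an $m$ such that
$\LL^m\otimes\cP$ is globally generated for every $p$-ample $\cP$.
\item\label{p2} Suppose that $X$ is normal, $\mathbb Q$-Gorenstein, and $F$-pure
at $x$. If $\cA\otimes\omega_X^{-1}$ is ample, then
$\cA\otimes\LL^d\otimes\cP$ is generated at $x$ by global sections for every
$p$-ample $\cP$.
\end{enumerate}
\end{proposition}
\begin{proof}
The sheaf $\mathcal Hom(F^e_*\OO_X,\OO_X)$ is the direct image under $F^e$ of a
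coherent sheaf. Evaluation at $1$ maps it to $\OO_X$, surjectively at every
$F$-pure point.

In case \eqref{p1}, this gives a surjection
$F_*(\LL^{-a})^{\oplus r}\to\OO_X$ for some $a\ge0$ and some $r$. Iterating, we
get surjections
\[
F^e_*\bigl(\LL^{-a(q-1)/(p-1)}\bigr)^{\oplus r^e}\to\OO_X.
\]
Tensor with $\cA=\LL^{a+1}$. The source becomes $F^e_*\cC_e$, where $\cC_e$ is a
sum of powers of $\LL$ with exponent at least $q$. Serre vanishing and
Lemma~\ref{lem:generate} apply.

In case \eqref{p2}, duality gives
$\mathcal Hom(F^e_*\OO_X,\OO_X)\cong F^e_*\OO_X((1-q)K_X)$. Take
$\cC_e=\OO_X((1-q)K_X)\otimes\cA^q$. If $rK_X$ is Cartier, then $\cC_e$ is the
tensor product of one of finitely many sheaves with the
$\lfloor q/r\rfloor$th power of the ample line bundle $\cA^r(-rK_X)$. Fujita's
vanishing theorem supplies the hypothesis of Lemma~\ref{lem:generate}.
\end{proof}

We now turn to the converse. Failure of $F$-purity gives a local cohomology
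class which is killed by Frobenius. We will convert it into an extension of
globally generated vector bundles.

\begin{proposition}\label{prop:negative}
Let $X\subset\mathbb P^N$ be a projective scheme over an algebraically closed
field, with depth at least $2$ at every closed point. Let $x$ be a closed point
and let $b\ge0$. There is a vector bundle $\mathcal E$ with the following
properties.
\begin{enumerate}
\item\label{n1} $\mathcal E(b)$ is not generated at $x$ by global sections.
\item\label{n2} In characteristic $p$, if $X$ is not $F$-pure at $x$, then
$F^*\mathcal E$ is globally generated.
\item\label{n3} In characteristic $0$, if $X$ does not have dense $F$-pure type
at $x$, then $F^*\mathcal E_s$ is globally generated on every closed fiber of
some thickening.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d=\dim X$ and let $\omega^\bullet$ be the normalized dualizing complex. The
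depth hypothesis says that its cohomology lies in degrees $\le-2$. Resolve it by
a complex of vector bundles in degrees $\le-2$, and let $\G$ be the subcomplex
of terms in degrees $\ge-d-1$.

The cone of $\G\to\omega^\bullet$ lies in degrees $\le-d-2$. The same is true
after derived tensor product with any sheaf. So its cohomology, whether global
or with support at $x$, vanishes in degrees $\ge-1$. In particular, duality
gives
\begin{equation}\label{eq:dual}
H^0(X,\G(-b))\cong H^0(X,\omega^\bullet(-b))\cong H^0(X,\OO_X(b))^*.
\end{equation}
Let $\zeta$ be the class corresponding to evaluation at $x$, in a fixed frame.

\emph{Construction.}
Choose $a_0>0$ such that $\OO_X(a)$ has no higher cohomology for $a\ge a_0$. The
dual $\G^\vee(b)$ is a complex of vector bundles in degrees $2,\dots,d+1$.
Resolve it by a complex $Q$ in degrees $\le d+1$ whose terms are finite sums of
line bundles $\OO_X(-a)$ with $a\ge a_0$.

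The fibers of $Q$ have no cohomology in degrees $\le1$. So the cokernel of
$Q^1\to Q^2$ is locally free, and the image is a subbundle
$\cV^\vee\subset Q^2$. Its dual $\cV$ is globally generated. Let $\cC$ be the
dual of the complex $Q^2\to\dots\to Q^{d+1}$. We have a distinguished triangle
\[
\cV[1]\to\G(-b)\to\cC\to\cV[2].
\]
Both $\cC$ and, in characteristic $p$, $F^*\cC$ lie in degrees $\le-2$, and
their terms have no higher cohomology. Hence
\begin{equation}\label{eq:iso}
H^1(X,\cV)\cong H^0(X,\G(-b)),\qquad
H^1(X,F^*\cV)\cong H^0(X,F^*(\G(-b))),
\end{equation}
compatibly with pullback. Regard $\zeta$ as a class in $H^1(X,\cV)$, and let
\[
0\to\cV\to\mathcal E\to\OO_X\to0
\]
be the extension it defines.

\emph{Proof of \eqref{n1}.}
Suppose that a section $u$ of $\OO_X(b)$ lifts to $\mathcal E(b)$. Then
$u\zeta=0$ in $H^1(\cV(b))$. The image of $u\zeta$ in
$H^0(X,\omega^\bullet)=H^0(\OO_X)^*$ sends $1$ to $u(x)$. So $u(x)=0$. Thus the
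global sections of $\mathcal E(b)$ do not even generate its quotient $\OO_X(b)$
at $x$.

\emph{Proof of \eqref{n2}.}
Let $R=\OO_{X,x}$ and let $I$ be the injective hull of its residue field. Local
duality gives $R\Gamma_x(\omega^\bullet)\cong I$, and $R\Gamma_x$ commutes with
derived tensor products. By our remark on the cone, the pullback map
$H^0_x(\G)\to H^0_x(F^*\G)$ is therefore the natural map
\[
I\to I\otimes_RF_*R.
\]
This map is injective if and only if $R$ is $F$-pure \cite{HR}. In our case it
thus kills the one-dimensional socle of $I$.

Under \eqref{eq:dual}, the map $H^0_x(\G(-b))\to H^0(X,\G(-b))$ is dual to the
restriction map $H^0(\OO_X(b))\to\widehat R$. So $\zeta$ is the image of a socle
element. By \eqref{eq:iso}, $F^*\zeta=0$. Hence
$F^*\mathcal E\cong F^*\cV\oplus\OO_X$, which is globally generated.

\emph{Proof of \eqref{n3}.}
Choose a flat thickening on which no closed fiber is $F$-pure at $x_s$. Spread
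out $\G$, its map to the relative dualizing complex, the triangle, and $\zeta$.
The cone of $\G\to\omega^\bullet$ is a shift of a coherent sheaf. After
shrinking the base, we may assume that this sheaf is flat, that \eqref{eq:dual}
commutes with base change, that $\cV$ is globally generated, and that
$\OO_{X_s}(a)$ has no higher cohomology for $a\ge a_0$. Then $\mathcal E_s$ is
obtained from $(X_s,x_s)$ by the construction above. The proof of \eqref{n2}
applies to it, since that proof only needs a perfect ground field and a rational
point.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:charp} and~\ref{thm:char0}}]
In characteristic $0$, read condition \eqref{c1} as saying that $X$ has dense
$F$-pure type at every closed point.

In characteristic $p$, \eqref{c1} implies \eqref{c2} by
Proposition~\ref{prop:positive}\eqref{p1}. In characteristic $0$, fix a very
ample $\LL$ and a line bundle $\cA$ with $\cA\otimes\omega_X^{-1}$ ample. Given
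$\cP$ and $x$, Proposition~\ref{prop:positive}\eqref{p2} applies on a dense set
of closed fibers. By Lemma~\ref{lem:spread}, $\cA\otimes\LL^d\otimes\cP$ is
generated at $x$ by global sections. So \eqref{c2} holds for the line bundle
$\cA\otimes\LL^d$.

Assume \eqref{c2}, and let $\F_n$ satisfy (K3). Given a coherent sheaf $\G$,
choose $m$ with $\G(m)$ globally generated. For $n\gg0$, the sheaf
$\cA^{-1}\otimes\F_n(-m)$ is $p$-ample. Then $\F_n(-m)$ is globally generated,
and so is $\G\otimes\F_n$. This proves \eqref{c3}, of which \eqref{c4} is a
special case.

Suppose that \eqref{c1} fails at a closed point $x$. Let $\mathcal E_n$ be the
bundle of Proposition~\ref{prop:negative} for $b=n$, and put
$\F_n=\mathcal E_n(n)$. No $\F_n$ is globally generated. But the Frobenius
pullback of $\mathcal E_n$ is globally generated, so $\HH\otimes\F_n$ is
$p$-ample as soon as $\HH(n)$ is ample. Thus \eqref{c4} fails.

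Finally, klt singularities are strongly $F$-regular, and hence $F$-pure, on
general closed fibers \cite{Hara}. Normal $\mathbb Q$-Gorenstein singularities
of dense $F$-pure type are log canonical \cite{HW}. This gives the last sentence
of Theorem~\ref{thm:char0}.
\end{proof}

\begin{remark}
Let $X\subset\mathbb P^3$ be the cone over a smooth plane quartic $f=0$. At the
vertex, $f^{p-1}\in\m^{4(p-1)}\subset\m^{[p]}$. By Fedder's criterion
\cite{Fed}, $X$ is not $F$-pure there for any $p$. This is the counterexample
promised in the introduction.
\end{remark}

\begin{remark}
It is a well-known conjecture that log canonical singularities have dense
$F$-pure type. By Theorem~\ref{thm:char0}, Keeler's conjecture for a log
canonical projective variety of dimension at least $2$ is equivalent to that
conjecture at each of its points.
\end{remark}

\end{document}
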